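\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\mathbb S}^{N-1}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ex}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the symmetry of limit profiles\\ of competitive parabolic Dirichlet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Salda\~{n}a on nonautonomous competitive Dirichlet systems in a ball or an annulus: a reflection inequality for the initial data forces the two components of every limit profile to be foliated Schwarz symmetric with respect to fixed antipodal points. The proof uses only the maximum principle and textbook properties of the heat kernel of a smooth domain. It requires no boundary point lemma at corners and no regularity theory for the system. As a consequence, the H\"{o}lder and differentiability assumptions of the original theorem can be dropped.
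\end{abstract}

\section{Introduction}

Let $B\subset\R^N$, $N\geq 2$, be a ball or an annulus centered at the origin. We are concerned with the shape, for large times, of bounded nonnegative solutions $u=(u_1,u_2)$ of
\begin{equation}\label{system}
\begin{aligned}
 (u_i)_t-\Delta u_i&=f_i(t,|x|,u_i)-\alpha_i(|x|,t)u_1u_2 &&\quad\text{in } B\times(0,\infty),\\
 u_i&=0 &&\quad\text{on } \partial B\times(0,\infty),\\
 u_i(\cdot,0)&=u_{0,i} &&\quad\text{in } B,
\end{aligned}
\end{equation}
where $i=1,2$. The model case is the Lotka--Volterra competition system, in which
\begin{equation}\label{LV}
f_i(t,r,v)=a_i(t)v-b_i(t)v^2,\qquad \alpha_i=\alpha_i(t).
\end{equation}
A \emph{limit profile} is a pair $z=(z_1,z_2)$ such that $u(\cdot,t_n)\to z$ uniformly in $\overline B$ along some sequence $t_n\to\infty$, and $\omega(u)$ is the set of all such pairs. A limit profile is \emph{semi-trivial} if exactly one of its components vanishes identically.

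For $e$ in the unit sphere $\Sn$, put $B(e):=\{x\in B: x\cdot e>0\}$ and $\sigma_e(x):=x-2(x\cdot e)e$. A function $w\in C(\overline B)$ is \emph{foliated Schwarz symmetric with respect to $p\in\Sn$} if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in that angle. Equivalently,
\begin{equation}\label{fss}
w(x)\geq w(y)\qquad\text{whenever } |x|=|y| \text{ and } x\cdot p\geq y\cdot p.
\end{equation}

For the model case the result reads as follows.

\begin{theo}\label{thm:LV}
Assume \eqref{LV}, where $a_i,b_i,\alpha_i$ are bounded and $\inf\alpha_i>0$. Let $u$ be a bounded classical solution of \eqref{system} with nonnegative initial data such that
\begin{itemize}
\item[\rm(h0)] for some $e_0\in\Sn$ we have $u_{0,1}\geq u_{0,1}\circ\sigma_{e_0}$ and $u_{0,2}\leq u_{0,2}\circ\sigma_{e_0}$ in $B(e_0)$, and $u_{0,i}\not\equiv u_{0,i}\circ\sigma_{e_0}$ for $i=1,2$.
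\end{itemize}
Then there is $p\in\Sn$ such that, for every $z\in\omega(u)$, the functions $z_1$ and $z_2$ are foliated Schwarz symmetric with respect to $p$ and $-p$, respectively.
\end{theo}

Such a solution is nonnegative by the maximum principle, so this is a special case of the main theorem.

\begin{theo}\label{thm:main}
Let $u_1,u_2\in C^{2,1}(B\times(0,\infty))\cap C(\overline B\times[0,\infty))$ be bounded nonnegative functions which solve \eqref{system}. Assume {\rm(h0)} and, for $i=1,2$, the following.
\begin{itemize}
\item[\rm(h1)] $f_i(t,r,0)=0$, and $f_i(t,r,\cdot)$ is Lipschitz continuous on each compact subset of $[0,\infty)$, uniformly in $t$ and $r$.
\item[\rm(h2)] $\alpha_*\leq\alpha_i\leq\alpha^*$ for some positive constants $\alpha_*,\alpha^*$.
\end{itemize}
Then there is $p\in\Sn$ such that, for every $z\in\omega(u)$, the functions $z_1$ and $z_2$ are foliated Schwarz symmetric with respect to $p$ and $-p$, respectively.
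\end{theo}

These theorems are due to Salda\~{n}a \cite[Theorems 1.1 and 1.2]{S}, who assumes in addition that $u$ is $C^{2,1}$ up to $\partial B$, that $\partial_vf_i$ exists and is locally Lipschitz in $v$, and that $f_i$, $\partial_vf_i$, $\alpha_i$ are H\"{o}lder continuous in $(r,t)$. (Hypothesis (h3) of \cite{S} is (h0), up to a misprinted index.) Earlier, Salda\~{n}a and Weth had treated scalar Dirichlet problems \cite{SW1} and the Neumann version of \eqref{system} \cite{SW2}.

The only previous proof we know of is the one in \cite{S}. It is a rotating plane argument with two main difficulties. First, a reflection inequality must survive a small tilt of the hyperplane, even near the corners of $B(e)$. For this, \cite{S} combines a weak Harnack inequality, a quantitative parabolic version of Serrin's corner lemma, Schauder estimates, and a study of second derivatives near the corners. Second, one component may be arbitrarily small along a sequence of times. This is handled by a normalization based on estimates of H\'{u}ska, Pol\'{a}\v{c}ik, and Safonov \cite{HPS}. The symmetry is then deduced from a geometric characterization established in \cite{SW1,SW2}.

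We use none of these results. After tilting the hyperplane we allow the reflection inequality to fail by a small amount, and we show that the equation restores it three units of time later. The reason is that the heat flow in $B(e)$ turns \emph{every} nonnegative function into one comparable to a multiple of $(x\cdot e)\dist(x,\partial B)$. To compare the evolutions of a positive and a negative part, it is therefore enough to compare two integrals. The admissible tilt turns out to be proportional to $q\cdot e$, where $q$ is a weighted first moment of $u_1-u_2$. Hence the direction $e$ can be moved through a whole hemisphere, and the pole of this hemisphere is $p$.

Several ideas are borrowed. The rotating plane scheme, the linearization, and the idea of dividing a component by its size come from \cite{SW1,SW2,S}. Lemma \ref{lem:heat} is an instance of the intrinsic ultracontractivity of Davies and Simon \cite{DS}. We prove it directly, removing the corners with the classical correspondence between odd functions on $\R$ and radial functions on $\R^3$; this device is used for boundary Harnack inequalities in \cite[Section 2]{DKTV}. Lemma \ref{lem:system} is in the spirit of the domination of sign-changing solutions by positive ones, proved for scalar equations in \cite{HPS}. The description of foliated Schwarz symmetry by reflection inequalities goes back to Brock \cite{B}, and a rigidity property similar to Step 2 of Section \ref{sec:proof} is used in \cite{FSW}.

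Section \ref{sec:linear} contains three linear lemmas, and Section \ref{sec:systems} applies them to \eqref{system}.

\section{A heat kernel substitute for the corner lemma}\label{sec:linear}

We write $L:=\partial_t-\Delta$, $g^\pm:=\max\{\pm g,0\}$, and
\[
d(x):=\dist(x,\partial B),\qquad \phi_e(x):=(x\cdot e)\,d(x),\qquad \langle g\rangle_e:=\int_{B(e)}g\,\phi_e\,dx .
\]
The letters $c,C$ denote positive constants which may change from line to line, and $F\asymp G$ means $cG\leq F\leq CG$. The space $C_0(D)$ consists of the continuous functions on $\overline D$ which vanish on $\partial D$. A function on $\overline D\times[t_0,t_1]$ is called \emph{classical} if it is continuous there and $C^{2,1}$ in $D\times(t_0,t_1]$. We shall repeatedly use that
\begin{equation}\label{swap}
\sigma_e(x)=y\quad\text{and}\quad x\cdot e=\tfrac12|x-y|\qquad\text{if } x\neq y,\ \ |x|=|y|,\ \ e=\frac{x-y}{|x-y|}.
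\end{equation}

Only the following textbook facts are taken for granted; see \cite[Chapter 3]{PW} and \cite[Chapter VII]{C}.

\begin{itemize}
\item[(MP)] \emph{Maximum principle.} Let $D$ be bounded and open. Let $y_1,\dots,y_n$ be classical and satisfy $Ly_i\geq\sum_j a_{ij}y_j$ in $D\times(t_0,t_1]$, where the $a_{ij}$ are bounded and $a_{ij}\geq0$ for $i\neq j$. If all $y_i$ are nonnegative for $t=t_0$ and for $x\in\partial D$, then they are nonnegative everywhere.

\item[(HK)] \emph{Heat kernel.} The Dirichlet heat kernel $k_t(x,y)$ of $B$ is smooth on $(0,\infty)\times\overline B\times\overline B$ and satisfies $k_{2t}(x,y)=\int_Bk_t(x,\xi)k_t(y,\xi)\,d\xi$. For $y\in B$, the function $k_t(\cdot,y)$ is positive in $B$, vanishes on $\partial B$, and has a positive inner normal derivative there by Hopf's lemma. For $g\in C_0(B)$, the function $S(t)g:=\int_Bk_t(\cdot,y)g(y)\,dy$ is the classical solution of $Lv=0$ with initial value $g$ and zero boundary values.
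\end{itemize}

For $g\in C_0(B(e))$, let $S_e(t)g$ be the solution of the same problem in $B(e)$. It is obtained by applying $S(t)$ to the odd extension of $g$, and it is unique by (MP).

\begin{lemma}\label{lem:heat}
For $t\in[1,5]$ and $e\in\Sn$, with constants depending only on $B$,
\begin{align}
S(t)g&\asymp \Big(\int_B g\,d\,dx\Big)\, d &&\text{in $B$, if } 0\leq g\in C_0(B),\label{heat:full}\\
S_e(t)g&\asymp \langle g\rangle_e\,\phi_e &&\text{in $B(e)$, if } 0\leq g\in C_0(B(e)).\label{heat:half}
\end{align}
\end{lemma}

\begin{proof}
Fix a closed ball $E\subset B$. By (HK) and compactness, for $x\in B$ and $t\in[1,5]$ we have
\[
k_{t/2}(x,\xi)\leq Cd(x)\quad\text{for }\xi\in B,\qquad k_{t/2}(x,\xi)\geq c\,d(x)\quad\text{for }\xi\in E.
\]
Hence $k_t(x,y)=\int_Bk_{t/2}(x,\xi)k_{t/2}(y,\xi)\,d\xi\asymp d(x)d(y)$, which gives \eqref{heat:full}.

We deduce \eqref{heat:half} from \eqref{heat:full} in dimension $N+2$. After a rotation, $e=(1,0,\dots,0)$; write $x=(x_1,x')$. Since $S_e(t)$ is a contraction in the supremum norm, we may assume that $g$ has compact support in $B(e)$. Let $\widehat B\subset\R^3\times\R^{N-1}$ be the ball or annulus with the same radii as $B$, and let $V$ be the Dirichlet heat flow in $\widehat B$ with initial value
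\[
G(\eta,x'):=\frac{g(|\eta|,x')}{|\eta|},\qquad \eta\in\R^3,
\]
where $G:=0$ for $\eta=0$. Note that $G\in C_0(\widehat B)$. By uniqueness, $V$ depends on $\eta$ only through $\rho=|\eta|$, and so $\rho\,\Delta_\eta V=\partial_\rho^2(\rho V)$. Thus $x_1V((x_1,0,0),x',t)$ solves the heat equation in $B(e)$, vanishes on $\partial B(e)$, and equals $g$ at $t=0$. It therefore coincides with $S_e(t)g$. In polar coordinates for $\eta$ we find $\int_{\widehat B}G\dist(\cdot,\partial\widehat B)=4\pi\langle g\rangle_e$, so \eqref{heat:full} for $\widehat B$ yields $V((x_1,0,0),x',t)\asymp\langle g\rangle_e\,d(x)$. Multiplying by $x_1$ gives \eqref{heat:half}.
\end{proof}

The next lemma shows that a solution of a cooperative system becomes nonnegative if its negative part is initially small. The weights $m_j$ allow the coupling to be arbitrarily weak.

\begin{lemma}\label{lem:system}
Let $K>0$, $m_1,m_2\in[0,K]$, and $e\in\Sn$. Let $v_1,v_2$ be classical on $\overline{B(e)}\times[0,3]$, vanish for $x\in\partial B(e)$, and satisfy
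\[
Lv_i=a_{i1}v_1+a_{i2}v_2,\qquad |a_{ij}|\leq K\ \text{ for all }i,j,\qquad a_{ij}\geq \frac{m_j\,d}{K}\ \text{ for } i\neq j.
\]
Put $P_j:=\langle v_j^+(\cdot,0)\rangle_e$ and $Q_j:=\langle v_j^-(\cdot,0)\rangle_e$. Then, with $c,C$ depending only on $B$ and $K$,
\[
v_i(\cdot,3)\geq\big[c\,(m_1P_1+m_2P_2)-C\,(Q_1+Q_2)\big]\phi_e\qquad\text{in } B(e),\quad i=1,2.
\]
\end{lemma}

\begin{proof}
By rotation we may regard $e$ as fixed. Below, $\{i,j\}=\{1,2\}$. Define
\[
h(\cdot,t):=\ex^{2Kt}S_e(t)\big[v_1^-(\cdot,0)+v_2^-(\cdot,0)\big]\geq0,\qquad y_i:=\ex^{Kt}(v_i+h).
\]
Since $Lh=2Kh\geq(a_{i1}+a_{i2})h$, we have $Ly_i\geq(K+a_{ii})y_i+a_{ij}y_j$. Also $y_i(\cdot,0)\geq v_i^+(\cdot,0)$. Thus $y_1,y_2\geq0$ by (MP), and consequently $Ly_i\geq a_{ij}y_j\geq0$. Now (MP) and \eqref{heat:half} give
\begin{equation}\label{own}
y_i(\cdot,t)\geq S_e(t)v_i^+(\cdot,0)\geq cP_i\phi_e\qquad\text{for } t\in[1,3],\ i=1,2.
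\end{equation}

Applying \eqref{own} to $y_j$, we get $Ly_i\geq c_1m_jP_j\,d\,\phi_e$ for $t\in[1,2]$, with $c_1=c_1(B,K)>0$. Fix a nonnegative $\chi\in C_c^\infty(B(e))$, $\chi\not\equiv0$, so small that $\chi+|\Delta\chi|\leq d\,\phi_e$. Then $L[(t-1)\chi]\leq d\,\phi_e$ for $t\in[1,2]$, and (MP) yields $y_i\geq c_1m_jP_j(t-1)\chi$ for these $t$. Restarting at $t=2$, we obtain
\[
y_i(\cdot,3)\geq c_1m_jP_j\,S_e(1)\chi\geq c\,m_jP_j\phi_e .
\]
Together with \eqref{own} and $m_i\leq K$, this shows that $y_i(\cdot,3)\geq c(m_1P_1+m_2P_2)\phi_e$. Finally, $v_i(\cdot,3)=\ex^{-3K}y_i(\cdot,3)-h(\cdot,3)$, and $h(\cdot,3)\leq C(Q_1+Q_2)\phi_e$ by \eqref{heat:half}.
\end{proof}

\subsection{Homogeneous linear equations}

Lemma \ref{lem:heat} also shows that a single number controls both the size and the angular oscillation of a nonnegative solution in $B$.

\begin{lemma}\label{lem:scalar}
Let $w\geq0$ be classical on $\overline B\times[0,5]$, vanish for $x\in\partial B$, and satisfy $|Lw|\leq Mw$. Put $m:=\int_Bw(x,0)d(x)\,dx$. Then, with constants depending only on $B$ and $M$,
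\begin{align}
w(\cdot,t)&\asymp m\,d &&\text{for } t\in[1,5],\label{size}\\
|w(x,2)-w(y,2)|&\leq Cm|x-y| &&\text{for } x,y\in B \text{ with } |x|=|y|.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
By (MP), $\ex^{-Mt}S(t)w(\cdot,0)\leq w(\cdot,t)\leq \ex^{Mt}S(t)w(\cdot,0)$, so \eqref{size} follows from \eqref{heat:full}.

Let $e\in\Sn$ and $W(x,t):=w(x,t)-w(\sigma_e(x),t)$. Then $W=0$ on $\partial B(e)$, and \eqref{size} gives $|W|+|LW|\leq C_1m$ for $t\in[1,2]$, with $C_1=C_1(B,M)$. If $R$ is the outer radius of $B$, the function $\zeta(x):=(x\cdot e)(2R-x\cdot e)$ is nonnegative in $B(e)$ and satisfies $L\zeta=2$. By (MP) on $B(e)\times[1,2]$ and \eqref{heat:half},
\[
W(\cdot,2)\leq S_e(1)|W(\cdot,1)|+C_1m\,\zeta\leq Cm\,(x\cdot e)\qquad\text{in } B(e).
\]
Since $e$ is arbitrary, \eqref{lip} follows from \eqref{swap}.
\end{proof}

\section{Dirichlet parabolic systems}\label{sec:systems}

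From now on $u$ is as in Theorem \ref{thm:main}. Constants may depend on $B$, $f_i$, $\alpha_*$, $\alpha^*$, and $\sup u_i$, but never on times or directions.

\subsection{Linearization}

For a pair $z=(z_1,z_2)$ of continuous functions on $\overline B$ and $e\in\Sn$, set
\[
z_1^e:=z_1-z_1\circ\sigma_e,\qquad z_2^e:=z_2\circ\sigma_e-z_2,\qquad q(z):=\int_B\big(z_1(x)-z_2(x)\big)\,d(x)\,x\,dx\ \in\R^N .
\]
Reflecting $B(-e)$ onto $B(e)$ in the last integral, we see that
\begin{equation}\label{moment}
q(z)\cdot e=\langle z_1^e\rangle_e+\langle z_2^e\rangle_e .
\end{equation}

We use this notation for $u(\cdot,t)$ as well. The functions $u_i^e$ vanish on $\partial B(e)$. Taking the difference between \eqref{system} and its reflection gives, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{linearized}
Lu_i^e=c_i^e\,u_i^e+\alpha_iu_i\,u_j^e,\qquad
c_i^e:=\frac{f_i(t,|x|,u_i)-f_i(t,|x|,u_i\circ\sigma_e)}{u_i-u_i\circ\sigma_e}-\alpha_i\,u_j\circ\sigma_e,
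\end{equation}
where the quotient is read as $0$ if its denominator vanishes. By (h1), (h2), and the boundedness of $u$, there is $M>0$ such that
\[
|c_i^e|\leq M\qquad\text{and}\qquad |Lu_i|\leq Mu_i .
\]
Define
\[
\cN_t:=\{e\in\Sn:\ u_1^e(\cdot,t)\geq0\text{ and }u_2^e(\cdot,t)\geq0\text{ in }B(e)\},\qquad \cN:=\bigcup_{t\geq0}\cN_t .
\]
Since $\alpha_iu_i\geq0$, (MP) applies to \eqref{linearized} and shows that $\cN_s\subset\cN_t$ for $s\leq t$. The following proposition measures how fast these sets grow.

\begin{prop}\label{prop:tilt}
There is $\kappa>0$ such that, for all $t\geq2$, $e'\in\cN_t$, and $e\in\Sn$,
\[
|e-e'|\leq\kappa\,q(u(\cdot,t))\cdot e\qquad\Longrightarrow\qquad e\in\cN_{t+3}.
\]
\end{prop}

\begin{proof}
Put $m_i:=\int_Bu_i(x,t-2)d(x)\,dx$. Then $m_i\leq C$. Also $m_i>0$, because $u_i(\cdot,s)\geq \ex^{-Ms}S(s)u_{0,i}$ for $s\geq 0$, and $u_{0,i}\not\equiv0$ by (h0). Consider
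\[
v_i(x,s):=\frac{u_i^e(x,t+s)}{m_i},\qquad x\in\overline{B(e)},\ s\in[0,3].
\]
By \eqref{linearized}, these functions solve a linear system with coefficients $a_{ii}=c_i^e$ and $a_{ij}=\alpha_iu_im_j/m_i$ for $i\neq j$, evaluated at time $t+s$. Lemma \ref{lem:scalar} applies to $w(x,s)=u_i(x,t-2+s)$, so $a_{ij}\asymp m_jd$ for $i\neq j$, by \eqref{size} and (h2). Thus the hypotheses of Lemma \ref{lem:system} hold with $K$ independent of $t$ and $e$. In the notation of that lemma, \eqref{moment} gives
\[
m_1P_1+m_2P_2\geq q(u(\cdot,t))\cdot e .
\]

To bound $Q_i$, let $\Gamma$ be a rotation which maps $e$ to $e'$ and is the identity on the orthogonal complement of a two-dimensional subspace containing both. Then $|\Gamma x-x|\leq|e-e'||x|$, $\Gamma(B(e))=B(e')$, and $\sigma_{e'}\Gamma=\Gamma\sigma_e$. We apply \eqref{lip} to the points $x,\Gamma x$ and to the points $\sigma_e(x),\Gamma\sigma_e(x)$. Since $e'\in\cN_t$, this yields
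\[
u_i^e(x,t)\geq u_i^{e'}(\Gamma x,t)-Cm_i|e-e'|\geq-Cm_i|e-e'|\qquad\text{for } x\in B(e).
\]
Hence $Q_i\leq C|e-e'|$, and Lemma \ref{lem:system} gives
\[
v_i(\cdot,3)\geq\big[c\,q(u(\cdot,t))\cdot e-C|e-e'|\big]\phi_e\qquad\text{in }B(e),\quad i=1,2 .
\]
The claim follows with $\kappa:=c/C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Because the sets $\cN_t$ increase with $t$, we have
\begin{equation}\label{limit}
z_1^e\geq0\quad\text{and}\quad z_2^e\geq0\quad\text{in } B(e)\qquad\text{for all } z\in\omega(u),\ e\in\cN.
\end{equation}

\medskip\noindent
\emph{Step 1: $\cN$ contains a neighborhood of $e_0$.}
By (h0), $e_0\in\cN_t$ for all $t\geq0$. Hence $Lu_i^{e_0}\geq-Mu_i^{e_0}$ in $B(e_0)$ by \eqref{linearized}, and (MP), (h0), and \eqref{heat:half} give
\[
u_i^{e_0}(\cdot,2)\geq \ex^{-2M}S_{e_0}(2)\,u_i^{e_0}(\cdot,0)>0\qquad\text{in } B(e_0).
\]
Thus $q(u(\cdot,2))\cdot e_0>0$ by \eqref{moment}. Proposition \ref{prop:tilt} with $e'=e_0$ shows that $e\in\cN_5$ for all $e$ near $e_0$.

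\medskip\noindent
\emph{Step 2: if $z\in\omega(u)$ and $q(z)=0$, then $z_1$ and $z_2$ are radial.}
By \eqref{moment} and \eqref{limit}, $z_i=z_i\circ\sigma_e$ for every $e\in\cN$. Given $x\in B\setminus\{0\}$, use Step 1 to choose $e$ in the interior of $\cN$ with $x\cdot e\neq0$, and put $\bar x:=\sigma_e(x)\neq x$. If $|y|=|x|$ and $y$ is close to $x$, then one of the vectors $\pm(y-\bar x)/|y-\bar x|$ is close to $e$ and so belongs to $\cN$. By \eqref{swap}, $z_i(y)=z_i(\bar x)$. Therefore $z_i$ is locally constant, hence constant, on each sphere in $B$ centered at the origin.

\medskip
If $q$ vanishes on all of $\omega(u)$, the theorem now holds with any $p$. Otherwise, fix $z^*=\lim u(\cdot,t_n)\in\omega(u)$ with $q^*:=q(z^*)\neq0$, and set
\[
p:=\frac{q^*}{|q^*|},\qquad \Sigma:=\{e\in\Sn: e\cdot p>0\}.
\]

\medskip\noindent
\emph{Step 3: $\Sigma\subset\cN$.}
We have $q(u(\cdot,t_n))\to q^*$, and each $e'\in\cN$ lies in $\cN_{t_n}$ for large $n$. So Proposition \ref{prop:tilt} implies that
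\begin{equation}\label{gap}
\dist(e,\cN)<\kappa\,q^*\cdot e\qquad\Longrightarrow\qquad e\in\cN.
\end{equation}
Hence the continuous function $e\mapsto\dist(e,\cN)/(q^*\cdot e)$ on the connected set $\Sigma$ takes no value in $(0,\kappa)$. By Step 1, \eqref{moment}, and \eqref{limit}, we have $q^*\cdot e\geq0$ for all $e$ near $e_0$, which forces $e_0\in\Sigma$. The function vanishes at $e_0$, and therefore on all of $\Sigma$. By \eqref{gap}, $\Sigma\subset\cN$.

\medskip\noindent
\emph{Step 4: conclusion.}
Let $z\in\omega(u)$ be arbitrary. By Step 3 and continuity, the inequalities in \eqref{limit} hold whenever $e\cdot p\geq0$. If $x,y\in B$ are distinct, $|x|=|y|$, and $x\cdot p\geq y\cdot p$, then $e=(x-y)/|x-y|$ is such a direction, and \eqref{swap} gives
\[
z_1(x)\geq z_1(y)\qquad\text{and}\qquad z_2(x)\leq z_2(y).
\]
This is \eqref{fss} for $z_1$ and $p$, and for $z_2$ and $-p$. \qed

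\begin{remark}
Semi-trivial limit profiles need no separate treatment because $\kappa$ does not depend on a lower bound for $m_1$ or $m_2$. If $u_1$ is small, then the error in $u_1^e$ caused by tilting the hyperplane is proportional to $m_1$. So is the source term $\alpha_1u_1u_2^e$ which repairs it, and the factor $m_1$ cancels.
\end{remark}

\end{document}
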